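\documentclass[UKenglish]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Var}{\mathrm{Var}}

\title{Global contractivity for Langevin dynamics with short-range forces and a hydrodynamic limit without detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

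\begin{document}
\maketitle

\begin{abstract}
We consider $N$ Langevin particles in a harmonic trap of strength $\kappa\ge0$, interacting through weak short-range forces that obey the law of action and reaction. The forces need not be of gradient type and need not be scaled by $1/N$. They are assumed to saturate at high density and, for second-order dynamics, to vanish at large relative velocities. We prove that exchangeable laws contract in $L^2$ Wasserstein distance at exactly the rate of a single particle. The prefactor is universal, and the admissible interaction strength is independent of $N$, of the dimension and of $\kappa$. The result therefore persists in the thermodynamic limit, and without confinement it gives stability for all times. The proof rests on exchanging neighbouring particles. As an application, we derive a nonlinear diffusion equation as the hydrodynamic limit of the gas at positive density, in every dimension and without any knowledge of its invariant measures.
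\medskip

\noindent\textbf{\textit{Mathematics Subject Classification:}} 60H10, 60J60, 60K35, 82C31
\end{abstract}

\section{Introduction}

We study the system of $N$ second-order Langevin particles in $\R^d$ given by
\begin{equation}\label{eq:kin}
\begin{cases}
\rmd X^i_t=Y^i_t\,\rmd t\\
\rmd Y^i_t=\big(-Y^i_t-\kappa X^i_t+F_i(Z_t)\big)\rmd t+\sqrt2\,\rmd B^i_t,
\end{cases}
\qquad F_i=\sum_{j=1}^N K_{ij},\qquad i=1,\dots,N.
\end{equation}
Here $Z^i=(X^i,Y^i)$, the $B^i$ are independent standard Brownian motions, and $K_{ij}=-K_{ji}$ is the force that particle $j$ exerts on particle $i$. Space and time are scaled so that the friction and the mass equal one. We treat at the same time the overdamped dynamics
\begin{equation}\label{eq:od}
\rmd X^i_t=\big(-\kappa X^i_t+F_i(X_t)\big)\rmd t+\sqrt2\,\rmd B^i_t .
\end{equation}
We do not assume that the forces derive from a potential. Transverse forces between spinning particles and dissipative forces between grains are typical examples. For such forces detailed balance fails, and in general no formula for the stationary state is available.

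Two regimes are of interest. In the \emph{mean-field regime}, $\kappa$ is fixed and $K_{ij}$ has order $1/N$. In a \emph{gas}, $K_{ij}$ has short range and does not depend on $N$, and the particles occupy a region of diameter $L=N^{1/d}$. The trap then has strength $\kappa\approx L^{-2}$, or it is absent. In both regimes one would like to know how fast the initial state is forgotten and which equation describes the system as $N\to\infty$.

Much is known in the mean-field regime. Contraction for \eqref{eq:kin} and for its nonlinear limit has been obtained by synchronous couplings \cite{BGM} and, following \cite{EGZ}, by couplings involving reflections \cite{GLM,Sc}. Our starting point is the work of Schuh \cite{Sc}, who proved global contractivity with dimension-free rates and uniform in time propagation of chaos for forces that need not be of gradient type. Contraction in $L^2$ Wasserstein distance and functional inequalities without convexity or reversibility are studied in \cite{Mo23,Mo26,HKMR}. The bounds in this literature that are uniform in $N$ absorb the interaction into the contraction produced by the confinement. The admissible interaction strength therefore tends to zero with $\kappa$, and nothing remains in the regime of a gas. For $\kappa=0$, the appendix of \cite{Sc} covers small perturbations of a linear attraction between all pairs, which itself acts as a confinement.

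For a gas, Wasserstein estimates that are uniform in the size of the system are known for independent particles \cite{EH} and for special convex interactions in one dimension \cite{Su}. Spectral gaps of reversible conservative systems have been bounded by Bochner-type identities, integrated against the Gibbs measure \cite{BCDP}. Hydrodynamic limits for interacting Brownian and Langevin particles go back to Varadhan \cite{Va} and to Olla and Varadhan \cite{OV}. The entropy methods \cite{GPV,Ya} behind such results rely on explicit invariant measures. Other approaches use an order-preserving coupling \cite{Re} or a uniformly convex energy \cite{FS}. The system \eqref{eq:kin} has none of these structures. Stationary states of conservative systems without detailed balance are even expected to have long-range correlations in general \cite{GLMS}.

Our first result is that weak interactions need not be compensated by confinement. If the interaction strength is below a threshold that depends only on the range of the forces, then for all $0\le\kappa\le3/16$ and all exchangeable initial laws $\mu,\nu$,
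\begin{equation}\label{eq:intro}
\W_2(\mu P_t,\nu P_t)\le Me^{-\lambda t}\,\W_2(\mu,\nu),\qquad \lambda=\tfrac12\big(1-\sqrt{1-4\kappa}\big).
\end{equation}
The constant $M$ is universal. The rate $\lambda$ is that of a single particle, and it is optimal. For $\kappa=0$, the bound says that distances grow at most by the factor $M$, whatever the time and the number of particles. For $\kappa>0$ it yields a Poincar\'e inequality with diffusive scaling for the non-equilibrium steady state.

The new ingredient is an \emph{exchange inequality}. By action and reaction, the interaction enters the evolution of $|\nabla P_tf|^2$ only through differences of derivatives with respect to neighbouring particles. For symmetric $f$, such a difference measures the effect of exchanging two particles. The noise can perform this exchange at bounded cost, so the difference is controlled by the dissipation. This replaces the convexity in the method of Bakry and \'Emery \cite{BGL}.

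Our second result is the hydrodynamic limit of the unconfined gas. Under diffusive scaling, the empirical measure converges to the solution of
\begin{equation}\label{eq:pde}
\partial_t\rho=\Delta\rho+\nabla^2:\Sigma(\rho),
\end{equation}
where $\Sigma$ is a matrix-valued non-equilibrium pressure. We construct $\Sigma$ directly from the dynamics, by means of a localized form of \eqref{eq:intro}. To our knowledge, both results are new also for \eqref{eq:od}.

\paragraph{Notation:}
We write $z=(z^1,\dots,z^N)$, where $z^i=(x^i,y^i)$ for \eqref{eq:kin} and $z^i=x^i$ for \eqref{eq:od}, and $\nabla_i$ for the derivative in $z^i$. The transition semigroup is $(P_t)$, and $\W_2$ is the $L^2$ Wasserstein distance for the Euclidean norm. A function is \emph{symmetric}, and a law is \emph{exchangeable}, if it is invariant under permutations of the particles. The space $\mathcal C^1_b$ consists of bounded $\mathcal C^1$ functions with bounded gradient. For $\nabla_lK_{ij}$, the symbol $|\cdot|$ denotes the operator norm. For all other matrices it denotes the Hilbert--Schmidt norm. Finally, $\nabla^2:H=\sum_{a,b}\partial_a\partial_bH_{ab}$.

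\paragraph{Outline of the paper:}
Section~\ref{sec:contr} contains the contraction result and an informal account of the method. The hydrodynamic limit is stated in Section~\ref{sec:hydro}. Section~\ref{sec:exchange} establishes the exchange inequality, and the theorems are proved in Section~\ref{sec:proofs}.

\section{Contraction for Langevin dynamics with short-range forces}\label{sec:contr}

\subsection{Framework}

Fix a range $r\ge1$ and an interaction strength $\eps\le1$. Particles $i$ and $j$ are called \emph{neighbours} if $|z^i-z^j|\le r$.

\begin{assumption}\label{ass:1}
The $\R^d$-valued functions $K_{ij}$ are $\mathcal C^1$ and satisfy:
\begin{enumerate}
\item[(i)] $K_{ij}=-K_{ji}$. Relabelling the particles relabels the forces in the same way, and $K_{ij}$ does not change when one vector is added to all of $z^1,\dots,z^N$.
\item[(ii)] $K_{ij}(z)=0$ unless $j$ is a neighbour of $i$, and $\nabla_lK_{ij}(z)=0$ unless $l$ is a neighbour of $i$.
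\item[(iii)] For all $z$,
\[
\max_i\sum_j|K_{ij}(z)|\le\eps,\qquad \max_i\sum_{j,l}|\nabla_lK_{ij}(z)|\le\eps,\qquad \max_l\sum_{i,j}|\nabla_lK_{ij}(z)|\le\eps .
\]
\end{enumerate}
\end{assumption}

By Schur's test, $F=(F_1,\dots,F_N)$ is $\eps$-Lipschitz for the Euclidean norm. In particular, \eqref{eq:kin} and \eqref{eq:od} have unique strong solutions.

\begin{example}[Gas with saturating pair forces]\label{ex:gas}
Let $k$ be any odd $\R^d$-valued $\mathcal C^1$ function supported in the unit ball, and let $m\in\mathbb N$ be arbitrary. Let $\Delta_i(z)$ be the distance from $z^i$ to the $m$-th closest other particle, with $\Delta_i=\infty$ if $N\le m$. Take a smooth non-decreasing function $\vartheta$ equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty]$. Put $\theta_i(z)=\E[\vartheta(\Delta_i(z+\xi))]$, where the $\xi^l$ are i.i.d.\ with a smooth density supported in the ball of radius $1/2$, and
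\[
K_{ij}(z)=\beta\,\theta_i(z)\theta_j(z)\,k(z^i-z^j).
\]
This is the plain pair force $\beta k(z^i-z^j)$ unless one of the two particles has at least $m$ others within distance $4$. We have $\sum_l|\nabla_l\theta_i|\le2\|\vartheta'\|_\infty$, and $\theta_i=0$ if $\Delta_i\le1$. So a ball of radius $5$ contains at most $C(d)m$ particles with $\theta_i\neq0$. Hence Assumption~\ref{ass:1} holds with $r=5$ and $\eps=C|\beta|$, where $C$ does not depend on $N$. For $d=2$, the choice $k(x,y)=\phi(|x|,|y|)(x+x^\perp)$ describes spinning particles.
\end{example}

\begin{example}[Mean-field forces]\label{ex:mf}
Let $K_{ij}=N^{-1}k(z^i-z^j)$, where $k$ is odd, $\mathcal C^1$ and supported in the ball of radius $r$. Then Assumption~\ref{ass:1} holds with $\eps=\|k\|_\infty+2\|\nabla k\|_\infty$.
\end{example}

\subsection{Exchanging neighbouring particles}

We explain the method for \eqref{eq:od} with $\kappa=0$. Let $f$ be symmetric, $g_s=P_{T-s}f$ and $G^i=\nabla_ig_s(X_s)$. Formally,
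\[
\frac{\rmd}{\rmd s}\E|G|^2=2\,\E|\nabla^2g_s(X_s)|^2-\E\sum_{i,j,l}(G^i-G^j)\cdot\nabla_lK_{ij}\,(G^l-G^i).
\]
The first difference in the last term comes from action and reaction, and the second from translation invariance. Bounding this term by a multiple of $\eps\E|G|^2$ would give exponential growth.

Instead, let $x^{ij}$ be the configuration with $x^i$ and $x^j$ exchanged. By symmetry,
\[
\nabla_ig_s(x)-\nabla_jg_s(x)=\nabla_ig_s(x)-\nabla_ig_s(x^{ij}).
\]
For neighbours, $x$ and $x^{ij}$ are at distance at most $\sqrt2r$ in $\R^{Nd}$. The processes started from these points therefore have comparable laws one unit of time later, uniformly in $N$ and $d$. Hence $|G^i-G^j|$ is bounded by the fluctuations of $G^i$ and $G^j$ during this time. These are governed by the Hessian term, which absorbs the interaction term when $\eps$ is small.

\subsection{A global contraction result}

Let $\lambda$ be given by \eqref{eq:intro} for the dynamics \eqref{eq:kin}, and let $\lambda=\kappa$ for \eqref{eq:od}.

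\begin{theorem}[Contraction at the one-particle rate]\label{thm:contr}
There are universal constants $M$ and $C_*$ with the following property. Let $0\le\kappa\le3/16$ and suppose that Assumption~\ref{ass:1} holds with $\eps\le e^{-C_*r^2}$. Then for all $t\ge0$ and all exchangeable laws $\mu,\nu$,
\begin{equation}\label{eq:W2}
\W_2(\mu P_t,\nu P_t)\le Me^{-\lambda t}\,\W_2(\mu,\nu).
\end{equation}
Moreover, for all symmetric $f\in\mathcal C^1_b$,
\begin{equation}\label{eq:grad}
|\nabla P_tf|^2\le M^2e^{-2\lambda t}\,P_t|\nabla f|^2 .
\end{equation}
\end{theorem}

\begin{corollary}[Mixing and steady state]\label{cor}
Under the assumptions of Theorem~\ref{thm:contr}, there is a universal constant $C$ such that for exchangeable $\mu,\nu$ and $t\ge1$,
\begin{equation}\label{eq:TV}
\|\mu P_t-\nu P_t\|_{\mathrm{TV}}\le C\,(\lambda+1/t)^{1/2}e^{-\lambda t}\,\W_2(\mu,\nu).
\end{equation}
If $\kappa>0$, there is a unique invariant probability measure $\mu_\infty$, and for all symmetric $f\in\mathcal C^1_b$,
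\begin{equation}\label{eq:PI}
\Var_{\mu_\infty}(f)\le\frac{M^2}{\lambda}\int|\nabla f|^2\,\rmd\mu_\infty .
\end{equation}
\end{corollary}

The proofs are given in Section~\ref{sec:proof1}.

\begin{remark}[Optimality]
Let $\nu$ be obtained from $\mu$ by adding the same vector $(a,-\lambda a)$ to every $z^i$, or the vector $a$ in the case of \eqref{eq:od}. By Assumption~\ref{ass:1}(i), $\nu P_t$ is the translate of $\mu P_t$ by $e^{-\lambda t}$ times this vector. Thus $\W_2(\mu P_t,\nu P_t)=e^{-\lambda t}\W_2(\mu,\nu)$, and the rate is optimal for every admissible interaction.
\end{remark}

\begin{remark}[Thermodynamic limit]
For $\kappa=L^{-2}$ and $N=L^d$, the constant in \eqref{eq:PI} has the diffusive order $L^2$. By \eqref{eq:TV}, every exchangeable law whose distance to $\mu_\infty$ is polynomial in $L$ mixes in time $\mathcal O(L^2\log L)$.
\end{remark}

\begin{remark}[Nonlinear dynamics]
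In Example~\ref{ex:mf}, apply \eqref{eq:W2} to product laws, divide by $\sqrt N$ and use propagation of chaos on finite time intervals \cite{Sz}. This gives the same bound for the corresponding McKean--Vlasov equation. In contrast to \cite{Sc}, the condition on the interaction does not involve the confinement. On the other hand, \cite{Sc} allows non-convex confinement and requires no symmetry of the forces.
\end{remark}

\section{Hydrodynamic limit}\label{sec:hydro}

We now take $\kappa=0$ and let $N\to\infty$ with a fixed law of interaction.

\begin{assumption}\label{ass:2}
The forces $K_{ij}$ are defined for every $N$ and satisfy Assumption~\ref{ass:1} with the same $r$ and $\eps$. The value of $K_{ij}$ does not change when a particle $l\ne j$ that is not a neighbour of $i$ is removed.
\end{assumption}

Example~\ref{ex:gas} satisfies this assumption. Put $L=N^{1/d}$ and
\[
\pi^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_{L^2t}/L}.
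\]

\begin{theorem}[Hydrodynamic limit without detailed balance]\label{thm:hydro}
There is $\eps_0=\eps_0(d,r)>0$ such that the following holds if $\kappa=0$ and Assumption~\ref{ass:2} is satisfied with $\eps\le\eps_0$. There is a $\frac12$-Lipschitz function $\Sigma:\R\to\R^{d\times d}$, vanishing on $(-\infty,0]$ and depending only on the dynamics, with these properties.

Let $\rho_0\in L^2(\R^d)$ be a probability density with finite second moment. Then \eqref{eq:pde} has a unique distributional solution with initial value $\rho_0$ that belongs to $L^2((0,t_0)\times\R^d)$ for all $t_0$. If
\begin{equation}\label{eq:init}
\E\Big[\W_2(\pi^N_0,\rho_0)^2+\frac1{NL^2}\sum_i|Y^i_0|^2\Big]\longrightarrow0,
\end{equation}
then for every $t\ge0$ the measure $\pi^N_t$ converges weakly in probability to $\rho_t$.
\end{theorem}

Here $\rho_t$ denotes the weakly continuous version of the solution, and for \eqref{eq:od} the second term in \eqref{eq:init} is omitted. The proof is given in Section~\ref{sec:proof2}.

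\begin{remark}
For exchangeable initial laws the conclusion is propagation of chaos for the rescaled positions \cite{Sz}. No local equilibrium or entropy bound is required at time zero. The matrix $\Sigma(a)$ arises as a limit of space-time averages of the stress in a gas started from a lattice of density $a$.
\end{remark}

\begin{remark}[Scope]
Both theorems concern weak interactions. Condition (iii) excludes pair forces without saturation, whose sum is unbounded in crowded configurations. For \eqref{eq:kin}, condition (ii) also requires the force to vanish at large relative velocities. We do not remove these restrictions, and we do not obtain a rate of convergence in Theorem~\ref{thm:hydro}.
\end{remark}

\section{Gradient process and exchange inequality}\label{sec:exchange}

In this section and in Section~\ref{sec:proof1}, $C$ denotes universal constants.

\subsection{Change of the starting point}

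The first lemma is a standard coupling by change of measure, cf.\ \cite{GW}.

\begin{lemma}\label{lem:density}
For $t>0$, the law $P_t(z',\cdot)$ has a density $\varrho$ with respect to $P_t(z,\cdot)$, and
\[
\|\varrho\|_{L^3(P_t(z,\cdot))}\le\exp\big(C_t|z-z'|^2\big),
\]
where $C_t$ depends only on $t$.
\end{lemma}

\begin{proof}
Let $Z$ start at $z$. Let $\zeta:[0,t]\to\R^{Nd}$ be the cubic polynomial for which $(\zeta,\dot\zeta)$ equals $z'-z$ at time $0$ and vanishes at time $t$. Then $Z'=Z+(\zeta,\dot\zeta)$ starts at $z'$, ends at $Z_t$, and solves \eqref{eq:kin} with $B$ replaced by $B+\int\alpha\,\rmd s$, where
\[
\sqrt2\,\alpha=\ddot\zeta+\dot\zeta+\kappa\zeta+F(Z)-F(Z').
\]
We have $\int_0^t|\alpha|^2\rmd s\le C_t|z-z'|^2$. By Girsanov's theorem, $P_tf(z')=\E[\mathcal Ef(Z_t)]$ with $\mathcal E=\exp(-\int\alpha\cdot\rmd B-\frac12\int|\alpha|^2\rmd s)$. Since $\E[\mathcal E^3]\le\exp(3C_t|z-z'|^2)$, the claim follows by conditioning on $Z_t$. For \eqref{eq:od}, take $\zeta$ affine and $Z'=Z+\zeta$.
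\end{proof}

Since $F$ is bounded, Girsanov's theorem also shows that $P_t(z,\cdot)$ is equivalent to Lebesgue measure for $t>0$.

\subsection{The gradient process}

For \eqref{eq:kin}, set $\lambda'=1-\lambda$, so that $\lambda\lambda'=\kappa$ and $\lambda\le\frac14<\frac34\le\lambda'$. From now on we use the coordinates
\[
z^i=(q^i,v^i),\qquad q^i=x^i+y^i/\lambda',\qquad v^i=(y^i+\lambda x^i)/\lambda'.
\]
This change of variables and its inverse have universally bounded norms. We keep the original notion of neighbours. The dynamics becomes
\begin{equation}\label{eq:qv}
\begin{cases}
\rmd Q^i=-\lambda Q^i\,\rmd s+(F_i\,\rmd s+\sqrt2\,\rmd B^i)/\lambda'\\
\rmd V^i=-\lambda'V^i\,\rmd s+(F_i\,\rmd s+\sqrt2\,\rmd B^i)/\lambda'.
\end{cases}
\end{equation}
Let $\Lambda(q,v)=(\lambda q,\lambda'v)$. \emph{For \eqref{eq:od}, put $q=x$, $\lambda=\kappa$, $\lambda'=1$, and omit $v$ in all that follows.}

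Write $k_{ij}=|K_{ij}|$ and $k_{ijl}=|\nabla_lK_{ij}|$. These numbers are symmetric in $i,j$, and they vanish unless the other indices are neighbours of $i$. By Assumption~\ref{ass:1}(iii), for all non-negative numbers $\alpha_i$,
\begin{equation}\label{eq:schur}
\sum_{i,j}k_{ij}(\alpha_i+\alpha_j)+\sum_{i,j,l}k_{ijl}(\alpha_i+\alpha_j+\alpha_l)\le C\eps\sum_i\alpha_i .
\end{equation}

Fix $T>0$ and symmetric functions $f,h\in\mathcal C^1_b$. Put $h_s=h$ for $s\le T-1$ and $h_s=0$ otherwise, and define
\[
g_s=P_{T-s}f+\int_s^TP_{\tau-s}h_\tau\,\rmd\tau .
\]
Each $g_s$ is symmetric. For a solution $Z$ with deterministic initial value and Brownian filtration $(\mathcal F_s)$, let
\[
G^i_s=\nabla_ig_s(Z_s),\qquad \bar G^i_s=(\nabla_{q^i}+\nabla_{v^i})g_s(Z_s).
\]
If $J_s$ is the Jacobian of the flow, then $J_s^TG_s+\int_0^sJ_\tau^T\nabla h_\tau(Z_\tau)\rmd\tau$ is a bounded martingale. The martingale representation theorem and the linear equation for $J$ give
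\begin{equation}\label{eq:G}
\begin{aligned}
\rmd G^l_s&=(\Lambda G^l_s-D^l_s)\,\rmd s+\Gamma^l_s\,\rmd B_s,\\
D^l_s&=\frac1{2\lambda'}\sum_{i,j}(\nabla_lK_{ij})^T(\bar G^i_s-\bar G^j_s)+\nabla_lh_s .
\end{aligned}
\end{equation}
Here we used $K_{ij}=-K_{ji}$. The matrix-valued process $\Gamma$ is progressive, and $\int_0^T|\Gamma_s|^2\rmd s$ has moments of all orders. Translation invariance gives $\sum_l\nabla_lK_{ij}=0$. Hence, for every vector $u=(u^l)$,
\begin{equation}\label{eq:uD}
u\cdot D_s=\frac1{2\lambda'}\sum_{i,j,l}(\bar G^i_s-\bar G^j_s)\cdot\nabla_lK_{ij}\,(u^l-u^i)+u\cdot\nabla h_s .
\end{equation}
Moreover, by the Clark--Ocone formula,
\begin{equation}\label{eq:CO}
\Var\Big(f(Z_T)+\int_0^Th_s(Z_s)\,\rmd s\Big)=\frac2{\lambda'^2}\int_0^T\E|\bar G_s|^2\,\rmd s .
\end{equation}

\subsection{The exchange inequality}

With a constant $C_0$ chosen below, define
\begin{equation}\label{eq:delta}
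\delta^i_s=C_0\,\E\bigg[\Big(\int_s^{s+1}\big(|\Gamma^i_\tau|^2+|D^i_\tau|^2\big)\rmd\tau\Big)^{3/4}\,\bigg|\,\mathcal F_s\bigg]^{2/3}\qquad\text{for }s\le T-1,
\end{equation}
and $\delta^i_s=|G^i_s|$ for $s>T-1$. We use an $L^{3/2}$ norm in \eqref{eq:delta} to leave room for the weights in Section~\ref{sec:proof2}.

\begin{lemma}[Exchange inequality]\label{lem:exchange}
There is $C_0\le e^{Cr^2}$ such that for every $s\in[0,T]$, almost surely,
\[
|G^i_s-G^j_s|\le\delta^i_s+\delta^j_s\qquad\text{whenever $i$ and $j$ are neighbours at time $s$.}
\]
\end{lemma}

\begin{proof}
We may assume $s\le T-1$. All expectations and norms in this proof are conditional on $\mathcal F_s$. By \eqref{eq:G},
\[
\xi^i:=e^{-\Lambda}G^i_{s+1}-G^i_s=\int_s^{s+1}e^{-(\tau-s)\Lambda}\big(\Gamma^i_\tau\,\rmd B_\tau-D^i_\tau\,\rmd\tau\big).
\]
The Burkholder--Davis--Gundy inequality, whose constant is dimension-free in Euclidean spaces, gives $\|\xi^i\|_{3/2}\le C\delta^i_s/C_0$.

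Let $z=Z_s$, and let $z^{ij}$ be $z$ with particles $i$ and $j$ exchanged. By Lemma~\ref{lem:density}, the density $\varrho$ of $P_1(z^{ij},\cdot)$ with respect to $P_1(z,\cdot)$ satisfies $\|\varrho(Z_{s+1})\|_3\le e^{Cr^2}$. Since $g_{s+1}$ is symmetric, $G^j_{s+1}=\nabla_ig_{s+1}(Z^{ij}_{s+1})$. By Assumption~\ref{ass:1}(i), $Z^{ij}_{s+1}$ has law $P_1(z^{ij},\cdot)$. Therefore
\[
\E[G^j_{s+1}]=\E[\varrho(Z_{s+1})\,G^i_{s+1}].
\]
Multiplying by $e^{-\Lambda}$ and using $\E[\varrho(Z_{s+1})]=1$, we obtain
\[
G^j_s-G^i_s=\E[\varrho(Z_{s+1})\,\xi^i]-\E[\xi^j].
\]
The claim follows from H\"older's inequality.
\end{proof}

By \eqref{eq:G}, Lemma~\ref{lem:exchange} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Dbound}
|D^l_s|^2\le C\eps\sum_{i,j}k_{ijl}\big((\delta^i_s)^2+(\delta^j_s)^2\big)+2|\nabla_lh_s|^2 .
\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:contr}}\label{sec:proof1}

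\begin{proof}[Proof of Theorem~\ref{thm:contr}]
Take $h=0$ and write $|\delta_s|^2=\sum_i(\delta^i_s)^2$. From \eqref{eq:uD} with $u=G_s$, Lemma~\ref{lem:exchange}, \eqref{eq:Dbound} and \eqref{eq:schur}, we get
\begin{equation}\label{eq:two}
|G_s\cdot D_s|\le C\eps|\delta_s|^2,\qquad |D_s|^2\le C\eps^2|\delta_s|^2 .
\end{equation}
Consider the finite quantities
\[
A=e^{-2\lambda T}\E|G_T|^2,\qquad I_\Gamma=\int_0^Te^{-2\lambda s}\E|\Gamma_s|^2\,\rmd s,\qquad I_\delta=\int_0^Te^{-2\lambda s}\E|\delta_s|^2\,\rmd s .
\]
We apply It\^o's formula to $e^{-2\lambda s}|G_s|^2$. Since $\Lambda\ge\lambda$, \eqref{eq:G} and \eqref{eq:two} yield
\begin{equation}\label{eq:energy}
A-|G_0|^2\ge I_\Gamma-C\eps I_\delta .
\end{equation}

For $s\le T-1$, Jensen's inequality gives
\[
\E|\delta_s|^2\le C_0^2\int_s^{s+1}\E\big[|\Gamma_\tau|^2+|D_\tau|^2\big]\rmd\tau .
\]
For $s>T-1$ we have $\E|\delta_s|^2=\E|G_s|^2\le C\,\E|G_T|^2$, because the drift in \eqref{eq:qv} has a universally bounded Lipschitz constant. Together with \eqref{eq:two} and $\lambda\le1/4$, this shows that
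\[
I_\delta\le CC_0^2\,(I_\Gamma+\eps^2I_\delta)+CA .
\]
If $C_*$ is large, then $\eps C_0^2$ is as small as we wish. It follows first that $I_\delta\le CC_0^2I_\Gamma+CA$, and then from \eqref{eq:energy} that $|G_0|^2\le(1+C\eps)A$. Returning to the original coordinates gives \eqref{eq:grad}.

To deduce \eqref{eq:W2}, let $\bar P_t(z,\cdot)$ be the law of $Z_t$ after a uniformly random relabelling. Then $\bar P_tf=P_t\bar f$, where $\bar f$ is the symmetrization of $f$. By convexity, $|\nabla\bar f|^2$ is at most the symmetrization of $|\nabla f|^2$. Hence \eqref{eq:grad} holds for $\bar P_t$ and \emph{all} $f\in\mathcal C^1_b$. For $t>0$ it extends to bounded Lipschitz functions by mollification, since $\bar P_t(z,\cdot)$ is absolutely continuous and, by Lemma~\ref{lem:density}, continuous in $z$ in total variation.

We now use Kuwada's duality theorem \cite{Ku10,Ku13}. It states that if a Markov kernel $P$ on Euclidean space satisfies $|\nabla Pf|^2\le a^2P|\nabla f|^2$ for all bounded Lipschitz $f$, then $\W_2(\mu P,\nu P)\le a\W_2(\mu,\nu)$ for all $\mu,\nu$. For exchangeable $\mu$ we have $\mu\bar P_t=\mu P_t$, so \eqref{eq:W2} follows.
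\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We work in the original coordinates. The density in Lemma~\ref{lem:density}, for $t=1$, satisfies $\|\varrho-1\|_2^2\le e^{C|z-z'|^2}-1$. Using the Cauchy--Schwarz inequality and letting $z'\to z$, we get $|\nabla P_1f|^2\le C(P_1f^2-(P_1f)^2)$. For symmetric $f\in\mathcal C^1_b$ with $|f|\le1$, telescoping and \eqref{eq:grad} give
\[
1\ge P_tf^2-(P_tf)^2\ge\frac1C\sum_{k=0}^{\lfloor t\rfloor-1}P_k|\nabla P_{t-k}f|^2\ge\frac{|\nabla P_tf|^2}{CM^2}\sum_{k=0}^{\lfloor t\rfloor-1}e^{2\lambda k}.
\]
The last sum is at least $C^{-1}e^{2\lambda t}/(\lambda+1/t)$. This bounds the Lipschitz constant of $P_tf$ and proves \eqref{eq:TV}, since symmetric test functions suffice for exchangeable laws.

Let $\kappa>0$. By \eqref{eq:W2} and Banach's fixed point theorem, there is an exchangeable invariant measure $\mu_\infty$ with finite second moment, and $\bar P_t(z,\cdot)\to\mu_\infty$. There is no other invariant probability measure, because all transition laws are equivalent. By \eqref{eq:CO} and \eqref{eq:grad},
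\[
P_tf^2-(P_tf)^2\le2\int_0^tP_s|\nabla P_{t-s}f|^2\,\rmd s\le\frac{M^2}\lambda P_t|\nabla f|^2 .
\]
Letting $t\to\infty$ gives \eqref{eq:PI}.
\end{proof}

\subsection{Proof of Section~\ref{sec:hydro}}\label{sec:proof2}

Now $\lambda=0$ and $\lambda'=1$. Constants $C$ may depend on $d$ and $r$, and $\eps$ is small in terms of $d$ and $r$. With a configuration we associate its counting measure and its stress,
\[
\bn=\sum_i\delta_{q^i},\qquad \bS=\frac12\sum_{i,j}K_{ij}\otimes(q^i-q^j)\int_0^1\delta_{q^j+\theta(q^i-q^j)}\,\rmd\theta .
\]
For Borel sets $A$, with $B_{2r}$ the ball of radius $2r$,
\begin{equation}\label{eq:Sbound}
|\bS|(A)\le C\eps\,\bn(A+B_{2r}).
\end{equation}
Since $K_{ij}=-K_{ji}$, It\^o's formula gives
\begin{equation}\label{eq:cons}
\rmd\langle\bn_s,\phi\rangle=\langle\bn_s,\Delta\phi\rangle\,\rmd s+\langle\bS_s,\nabla^2\phi\rangle\,\rmd s+\sqrt2\sum_i\nabla\phi(Q^i_s)\cdot\rmd B^i_s .
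\end{equation}
The task is to replace $\bS$ by a function of the density.

Fix a smooth even probability density $\chi$ supported in the unit ball, and put $\chi_R=R^{-d}\chi(\cdot/R)$. For $R\ge R_0(d,r)$ define the averaged stress and its mean,
\[
\Psi(s,q)=\frac1{R^2}\int_s^{s+R^2}\bS_\tau*\chi_R(q)\,\rmd\tau,\qquad \Phi(z)=\E_z[\Psi(0,0)].
\]
Thus $\Phi$ is a symmetric function on finite configurations of any size. With $\langle q\rangle=(1+|q|^2)^{1/2}$, we use the weights $\omega(q)=\langle q/R\rangle^{d+4}$ and $w(q)=\langle q/R\rangle^{-d-2}$, and we set
\[
\M(z)=R^{-d}\sum_iw(q^i),\qquad \mathcal V(z)=R^{-d}\sum_iw(q^i)|v^i|^2 .
\]
We have $|\nabla\omega|\le C\omega/R$ and $|\nabla^2\omega|\le C\omega/R^2$, and the same bounds hold for $w$. In particular, neighbours have comparable weights. By \eqref{eq:Sbound}, \eqref{eq:cons} and Gr\"onwall's inequality,
\begin{equation}\label{eq:mass}
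\E_z[\M(Z_s)]\le C\M(z)\qquad\text{for }s\le2R^2 .
\end{equation}

The next lemma localizes the proof of Theorem~\ref{thm:contr}, in the spirit of the Davies--Gaffney estimates for the heat equation.

\begin{lemma}[Local stability]\label{lem:local}
For every configuration $z$,
\begin{equation}\label{eq:local}
\sum_i\omega(q^i)|\nabla_i\Phi(z)|^2\le C\eps R^{-d-2}\M(z),\qquad \E_z|\Psi(0,0)-\Phi(z)|^2\le CR^{-d}\M(z).
\end{equation}
\end{lemma}

\begin{proof}
We use the gradient process with $f=0$ and $T\le R^2+1$, and with $h$ equal to one entry of the matrix $R^d\,\bS*\chi_R(0)$. Then $G_s$ and $\delta_s$ vanish for $s>T-1$. Write $\omega_i=\omega(Q^i_s)$ and $|G_s|^2_\omega=\sum_i\omega_i|G^i_s|^2$, and similarly for $\Gamma$, $D$ and $\delta$. Let $\mathcal N_s$ be the number of particles with $|Q^i_s|\le2R$, so that $\mathcal N_s\le CR^d\M(Z_s)$.

We have $|\nabla_lh|\le C\eps$, and $\nabla_lh=0$ if $|q^l|>2R$. Since $\sum_l\nabla_lK_{ij}=0$, we also have
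\[
|u\cdot\nabla h|\le C\sum_{i:\,|q^i|\le2R}\Big(\sum_{j,l}k_{ijl}|u^l-u^i|+\sum_jk_{ij}\big(|u^j-u^i|+R^{-1}|u^i|\big)\Big).
\]
Choose $u^i=\omega_iG^i$. For neighbours $i$ and $l$, Lemma~\ref{lem:exchange} gives
\[
|u^l-u^i|\le C\omega_i\big(\delta^i+\delta^l+R^{-1}|G^i|\big).
\]
Hence \eqref{eq:uD}, \eqref{eq:Dbound}, \eqref{eq:schur} and Young's inequality yield
\begin{equation}\label{eq:wD}
|u\cdot D|\le C\eps\big(|\delta|_\omega^2+R^{-2}|G|^2_\omega+\mathcal N\big),\qquad |D|^2_\omega\le C\eps^2\big(|\delta|^2_\omega+\mathcal N\big).
\end{equation}

In It\^o's formula for $|G|^2_\omega$, the motion of the weights produces three further drift terms. The term containing $\Delta\omega$ is bounded in absolute value by $CR^{-2}|G|^2_\omega$. The covariation of $\omega_i$ and $|G^i|^2$ contributes at most
\[
CR^{-1}|G|_\omega|\Gamma|_\omega\le\tfrac12|\Gamma|_\omega^2+CR^{-2}|G|_\omega^2 .
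\]
The third term is
\[
\sum_i|G^i|^2F_i\cdot\nabla\omega(Q^i)=\frac12\sum_{i,j}K_{ij}\cdot\big(|G^i|^2\nabla\omega(Q^i)-|G^j|^2\nabla\omega(Q^j)\big).
\]
By Lemma~\ref{lem:exchange} and \eqref{eq:schur}, its absolute value is at most
\[
C\sum_{i,j}k_{ij}\,\omega_i\Big(\frac{(|G^i|+|G^j|)(\delta^i+\delta^j)}R+\frac{|G^j|^2}{R^2}\Big)\le C\eps\big(|\delta|^2_\omega+R^{-2}|G|^2_\omega\big).
\]
Since $\Lambda\ge0$, we conclude that
\begin{equation}\label{eq:wenergy}
\frac{\rmd}{\rmd s}\E|G|^2_\omega\ge\frac12\E|\Gamma|^2_\omega-C\eps\,\E|\delta|^2_\omega-\frac{C_1}{R^2}\E|G|^2_\omega-C\eps\,\E\,\mathcal N,
\end{equation}
where $C_1=C_1(d,r)$.

Next, let $\underline\omega=\inf_{s\le\tau\le s+1}\omega(Q^i_\tau)$. The drift of $Q^i$ is bounded by $1$, and $\omega(q)\le C\omega(q')\langle q-q'\rangle^{d+4}$. Therefore $\E[\underline\omega^{-3}\mid\mathcal F_s]\le C\omega(Q^i_s)^{-3}$. H\"older's inequality with $\frac23=\frac12+\frac16$, applied in \eqref{eq:delta}, gives
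\[
\omega(Q^i_s)(\delta^i_s)^2\le C\,\E\Big[\int_s^{s+1}\omega(Q^i_\tau)\big(|\Gamma^i_\tau|^2+|D^i_\tau|^2\big)\rmd\tau\,\Big|\,\mathcal F_s\Big].
\]
We sum over $i$, integrate, and absorb the term containing $\delta$ in the second bound of \eqref{eq:wD}. This yields
\begin{equation}\label{eq:wdelta}
\int_0^T\E|\delta|^2_\omega\,\rmd s\le C\int_0^T\E\big[|\Gamma|^2_\omega+\mathcal N\big]\rmd s .
\end{equation}
Now multiply \eqref{eq:wenergy} by $e^{C_1s/R^2}\in[1,e^{2C_1}]$ and integrate. Using $G_T=0$, \eqref{eq:wdelta} and \eqref{eq:mass}, we obtain for small $\eps$
\begin{equation}\label{eq:G0}
|G_0|_\omega^2\le C\eps\int_0^T\E\,\mathcal N_s\,\rmd s\le C\eps R^{d+2}\M(z).
\end{equation}

For $T=R^2+1$, the corresponding entry of $\Phi$ equals $R^{-d-2}g_0$. This proves the first bound in \eqref{eq:local}. Since \eqref{eq:G0} also holds for shorter horizons and $\omega\ge1$, the Markov property gives $|G_s|^2\le CR^{d+2}\M(Z_s)$. The second bound now follows from \eqref{eq:CO} and \eqref{eq:mass}.
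\end{proof}

For $\ell\le R$, let $n_\ell(q)=\ell^{-d}\,\bn(q+[0,\ell)^d)$. For $c\in\ell\Z^d$, let $w_c=(\ell/R)^dw(c)$. Then
\begin{equation}\label{eq:wc}
\sum_cw_c\le C,\qquad\sum_cw_c|c|\le CR,\qquad \M\le C\sum_cw_c\,n_\ell(c).
\end{equation}

\begin{lemma}[Effective stress]\label{lem:stress}
There is a $\frac12$-Lipschitz function $\Sigma_R:\R\to\R^{d\times d}$, vanishing on $(-\infty,0]$, with the following property. For every $\ell\le R$ and every configuration $z$, with $a=n_\ell(0)$,
\begin{equation}\label{eq:stress}
|\Phi(z)-\Sigma_R(a)|^2\le C(\M+a)\Big(\sum_cw_c|n_\ell(c)-a|+\frac{1+a}\ell\Big)+C\M\,\frac{\ell^2\M+\mathcal V}{R^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:local}, along any smooth path of configurations,
\begin{equation}\label{eq:path}
\Big|\frac{\rmd\Phi}{\rmd\theta}\Big|\le C\sqrt{\eps\M}\,\Big(R^{-d-2}\sum_i\omega(q^i)^{-1}\Big|\frac{\rmd z^i}{\rmd\theta}\Big|^2\Big)^{1/2}.
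\end{equation}

\textit{Removing particles.} Suppose that some of the particles contribute $\M'$ to $\M$. Move each of them radially outwards by the distance $(e^\theta-1)R\langle q^i/R\rangle$, $\theta\ge0$, and keep $v^i$ fixed. A particle at the origin may be moved in any direction. Then $\langle q^i(\theta)/R\rangle$ is comparable to $e^\theta\langle q^i/R\rangle$, and $\M$ does not increase. The right-hand side of \eqref{eq:path} is at most $C\sqrt{\eps\M\M'}\,e^{-\theta}$.

The drifts of the $Q^i$ are bounded. So, with probability tending to one as $\theta\to\infty$, the displaced particles stay far from the other particles and from the origin during $[0,R^2]$. By Assumption~\ref{ass:2}, $\Phi$ converges to its value for the remaining particles. Thus
\begin{equation}\label{eq:remove}
\text{removing these particles changes $\Phi$ by at most }C\sqrt{\eps\M\M'} .
\end{equation}

\textit{Definition of $\Sigma_R$.} Let $a\ge R^{-d}$, and place particles with $v^i=0$ on a finite part of the lattice $a^{-1/d}\Z^d$. Then $\M\le Ca$. By \eqref{eq:remove}, $\Phi$ converges as the finite part exhausts the lattice. We call the limit $\Sigma_R(a)$. Removing all particles shows that $|\Sigma_R(a)|\le C\sqrt\eps\,a$.

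Varying $a$ dilates the lattice, with $|\rmd q^i/\rmd a|\le|q^i|/a$. Since $R^{-2}|q|^2/\omega(q)\le w(q)$, the bound \eqref{eq:path} gives $|\rmd\Phi/\rmd a|\le C\sqrt\eps\,\M/a\le C\sqrt\eps$. We extend $\Sigma_R$ by zero to $(-\infty,0]$ and linearly to $[0,R^{-d}]$. Its Lipschitz constant is at most $C\sqrt\eps\le1/2$.

\textit{Comparison with the lattice.} Let $a=n_\ell(0)$. Either $a=0$, in which case we use the empty lattice, or $a\ge\ell^{-d}$. In both cases, the number of lattice points in a cell $c+[0,\ell)^d$ differs from $\ell^da$ by at most $C\ell^{d-1}(1+a)$. In each cell, remove the surplus particles from whichever of the two configurations has more. By \eqref{eq:remove}, this costs the first term in \eqref{eq:stress}.

The remaining configurations have the same number of particles in each cell. We pass from one to the other along a straight line, moving each $q^i$ inside its cell and each $v^i$ to zero. Since $\omega^{-1}\le w$, \eqref{eq:path} shows that this costs the second term.
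\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hydro}]
By the Arzel\`a--Ascoli theorem, $\Sigma_R$ converges locally uniformly to some $\Sigma$ as $R\to\infty$ in an infinite set $\mathcal R$ of powers of two. This choice does not involve $\rho_0$.

For a matrix field $H$, let $\mathcal TH(s)=\int_0^se^{(s-\tau)\Delta}\,\nabla^2:H(\tau)\,\rmd\tau$. This operator is causal, and its space-time Fourier multiplier $-\xi\otimes\xi/(\mathrm i\sigma+|\xi|^2)$ has norm at most one. Hence $\mathcal T$ has norm at most one in space-time $L^2$ on every time interval starting at zero. Equation \eqref{eq:pde} is equivalent to $\rho=e^{t\Delta}\rho_0+\mathcal T\Sigma(\rho)$, which has a unique solution by Banach's fixed point theorem.

\textit{Step 1: Initial data.} Let $\nu$ be the law under which the $X^i_0/L$ are i.i.d.\ with density $\rho_0$ and $Y_0=0$. We may symmetrize the given initial law $\mu$ without changing the law of $\pi^N_t$. By \eqref{eq:init} and the law of large numbers in $\W_2$, an optimal matching of the two configurations gives $\W_2(\mu,\nu)^2=o(NL^2)$. By Theorem~\ref{thm:contr}, the same bound holds at time $L^2t$. We may therefore assume $\mu=\nu$.

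\textit{Step 2: An $L^2$ bound.} Fix $t_0>0$, and put $\bar\rho(s,q)=\rho(s/L^2,q/L)$ and
\[
\|H\|^2=\frac1{NL^2}\,\E\int_0^{t_0L^2}\!\!\int_{\R^d}|H(s,q)|^2\,\rmd q\,\rmd s .
\]
The mild form of \eqref{eq:cons} is
\begin{equation}\label{eq:mild}
\bn=e^{s\Delta}\bar\rho(0)+\mathcal T\bS+\Xi=\bar\rho+\mathcal T\big(\bS-\Sigma(\bar\rho)\big)+\Xi .
\end{equation}
Here $\Xi$ is the sum of $e^{s\Delta}(\bn_0-\E\bn_0)$ and the stochastic convolution. At frequency $\xi$, these two terms are uncorrelated and have variances at most $Ne^{-2s|\xi|^2}$ and $N(1-e^{-2s|\xi|^2})$. By Plancherel's theorem,
\begin{equation}\label{eq:noise}
\|\Xi*\psi\|^2\le t_0\|\psi\|_{L^2}^2\qquad\text{for all }\psi\in L^2(\R^d).
\end{equation}
Average the first expression in \eqref{eq:mild} over a cube of side $\ell\ge2r$. By \eqref{eq:Sbound} and \eqref{eq:noise},
\[
\|n_\ell\|\le\sqrt{t_0}\,\big(\|\rho_0\|_{L^2}+1\big)+C\eps\|n_\ell\|.
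\]
As $\|n_\ell\|$ is finite, it follows that for every $t_0$ and $N$,
\begin{equation}\label{eq:apriori}
\|n_\ell\|\le2\sqrt{t_0}\,\big(\|\rho_0\|_{L^2}+1\big).
\end{equation}
No further smallness of $\eps$ is needed. From now on, constants may also depend on $t_0$ and $\rho_0$.

\textit{Step 3: Replacement of the stress.} Let $R=p\ell$ with $p\ge1$, and put $\eta^2=\|n_\ell\|^2-\|n_{2\ell}\|^2$. Since $n_{2\ell}$ is the mean of the translates $n_\ell(\cdot+c)$ over $c\in\{0,\ell\}^d$,
\[
\eta^2=\frac1{2\cdot4^d}\sum_{c,c'\in\{0,\ell\}^d}\|n_\ell(\cdot+c)-n_\ell(\cdot+c')\|^2 .
\]
By the triangle inequality,
\begin{equation}\label{eq:shift}
\|n_\ell(\cdot+c)-n_\ell\|\le C\eta\,|c|/\ell\qquad\text{for }c\in\ell\Z^d .
\end{equation}

Let $\M(s,q)$ and $\mathcal V(s,q)$ be the values of $\M$ and $\mathcal V$ for the configuration $Z_s$ translated in space by $-q$. Then $\int\M\,\rmd q\le CN$, and $\|\M\|\le C$ by \eqref{eq:wc} and \eqref{eq:apriori}. With $w_i=w(Q^i_s-q)$, It\^o's formula and \eqref{eq:qv} give, for $R\ge R_0$,
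\[
\frac{\rmd}{\rmd s}\E\big[w_iw_j|V^j|^2\big]\le\E\big[w_iw_j(C-|V^j|^2)\big].
\]
Since $V_0=0$, integration and summation yield $\|\sqrt{\M\mathcal V}\|\le C\|\M\|\le C$.

We apply \eqref{eq:stress} and the second bound in \eqref{eq:local} to the translated configurations, using the Markov property at time $s$. Integrating over $(s,q)$, and using the Cauchy--Schwarz inequality, \eqref{eq:wc} and \eqref{eq:shift}, we get
\[
\|\Psi-\Sigma_R(n_\ell)\|^2\le C\big(p\eta+\ell^{-1}+p^{-2}\big).
\]
Let $e_R=\|\Sigma_R(\bar\rho)-\Sigma(\bar\rho)\|$. This number does not depend on $N$, and it tends to zero along $\mathcal R$ by dominated convergence. We obtain
\begin{equation}\label{eq:replace}
\|\Psi-\Sigma(\bar\rho)\|\le\tfrac12\|n_\ell-\bar\rho\|+e_R+C\big(p\eta+\ell^{-1}+p^{-2}\big)^{1/2}.
\end{equation}

\textit{Step 4: Closing the estimate.} In this step, $o(1)$ refers to $N\to\infty$ with $p$ and $\ell$ fixed. Let $H=\bS*\chi_R$, extended by zero to negative times, and let $\mathcal AH(s)=R^{-2}\int_{s-R^2}^sH(\tau)\,\rmd\tau$. By \eqref{eq:Sbound} and \eqref{eq:apriori}, $\|H\|\le C$.

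For $s\ge R^2$ we have $\mathcal AH(s)=\Psi(s-R^2)$. The times $s\le R^2$ contribute $o(1)$ to the norm, by \eqref{eq:apriori} with $t_0$ replaced by $R^2/L^2$. Since translations are continuous in $L^2$,
\begin{equation}\label{eq:back}
\|\mathcal AH-\Sigma(\bar\rho)*\chi_R\|\le\|\Psi-\Sigma(\bar\rho)\|+o(1).
\end{equation}

Let $\psi=\chi_R*\chi_{pR}$. By \eqref{eq:mild},
\[
(\bn-\bar\rho)*\psi=\mathcal T\big[(H-\mathcal AH)*\chi_{pR}\big]+\mathcal T\big[(\mathcal AH-\Sigma(\bar\rho)*\chi_R)*\chi_{pR}\big]+\Xi*\psi .
\]
The multiplier of $1-\mathcal A$ is bounded by $R^2|\sigma|$. So the first term arises from $H$ by a causal operator whose multiplier is bounded by $R^2|\xi|^2|\hat\chi(pR\xi)|\le Cp^{-2}$. With \eqref{eq:noise} and \eqref{eq:back},
\begin{equation}\label{eq:moll}
\|\bn*\psi-\bar\rho\|\le\|\Psi-\Sigma(\bar\rho)\|+C\big(p^{-2}+\ell^{-1/2}\big)+o(1).
\end{equation}

The function $\psi$ is supported in the ball of radius $2p^2\ell$, and $|\nabla\psi|\le C(p^2\ell)^{-d-1}$. Let $\psi_c$ be its integral over $c+[0,\ell)^d$, so that $\sum_c\psi_c=1$. Then $\bn*\psi$ differs from $\sum_c\psi_c\,n_\ell(\cdot+c)$ by at most $Cp^{-2}\|n_\ell\|$ in norm. By \eqref{eq:shift},
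\[
\|\bn*\psi-n_\ell\|\le C\big(p^2\eta+p^{-2}\big).
\]
We combine this with \eqref{eq:replace} and \eqref{eq:moll}, and absorb the term $\frac12\|n_\ell-\bar\rho\|$. Provided $p^2\eta\le1$, the result is
\begin{equation}\label{eq:final}
\|n_\ell-\bar\rho\|\le2e_R+C\big(p\sqrt\eta+\ell^{-1/2}+p^{-1}\big)+o(1).
\end{equation}

\textit{Step 5: Choice of scales.} Choose a large power of two $p$, then a large integer $J$, and then $J$ distinct large scales $R\in\mathcal R$. The numbers $\eta^2$ for different dyadic $\ell$ are terms of a telescoping sum, which is bounded by \eqref{eq:apriori}. So for every $N$, one of the $J$ scales $\ell=R/p$ satisfies $\eta^2\le C/J$. By \eqref{eq:final}, for every $\alpha>0$ there is a bounded sequence $(\ell_N)$ with
\[
\limsup_{N\to\infty}\|n_{\ell_N}-\bar\rho\|\le\alpha .
\]

Let $\phi\in\mathcal C_c^\infty(\R^d)$ and $m_N(t)=N^{-1}\sum_i\phi(Q^i_{L^2t}/L)$. Replacing $\bn$ by $n_{\ell_N}$ changes $m_N(t)$ by $\mathcal O(\ell_N/L)$. Since $\alpha$ is arbitrary,
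\[
\E\int_0^{t_0}|m_N(t)-\langle\rho_t,\phi\rangle|^2\,\rmd t\longrightarrow0 .
\]
By \eqref{eq:Sbound} and \eqref{eq:cons}, $\E|m_N(t)-m_N(t')|^2\le C_\phi|t-t'|$ on $[0,t_0]$. As $t\mapsto\langle\rho_t,\phi\rangle$ is continuous, $m_N(t)$ converges to $\langle\rho_t,\phi\rangle$ in mean square for every $t\le t_0$.

Finally, \eqref{eq:cons} with $\phi(q)=|q|^2$ gives $\E\sum_i|Q^i_{L^2t}|^2\le CNL^2$, so no mass escapes to infinity. Moreover, $\E|X^i_s-Q^i_s|^2=\E|V^i_s|^2\le C$ by \eqref{eq:qv}. Hence $\rho_t$ is a probability measure, and $\pi^N_t\to\rho_t$ weakly in probability.
\end{proof}

\end{document}
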